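\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\bnu}{\overline{\nu}}
\newcommand{\dnu}{\dot{\nu}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Local time penalizations with general clocks for one-dimensional diffusions: necessary and sufficient conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We weight a recurrent one-dimensional diffusion by a function of its local time, evaluated when an additive functional first exceeds an independent threshold. Constant, exponential, hitting time and inverse local time clocks are all of this form. We give a necessary and sufficient condition on such a clock for the penalized laws to converge to the Az\'ema--Yor limit, and we classify the limits for clocks independent of the diffusion. In particular, the penalization with the constant clock holds for all bounded integrable weights if and only if the speed measure has positive increase. The proofs rest on an estimate for the law of the local time whose constant depends neither on the diffusion nor on the clock.
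\end{abstract}

\section{Introduction}

\subsection{Penalizations}

Let $X$ be a recurrent diffusion on $[0,\infty)$ in natural scale, reflected at $0$, and let $L$ be its local time at $0$. Given a weight $f\ge0$ and a family of random times $\tau=\tau_\lambda$, called a \emph{clock}, one asks whether
\begin{align}
\frac{\bP_x[F_t f(L_\tau)]}{\bP_x[f(L_\tau)]}
\xrightarrow[\lambda\to\infty]{}
\bP_x\Big[F_t\frac{M^{s,f}_t}{M^{s,f}_0}\Big]
\quad\text{for all $t>0$ and all bounded $\cF_t$-measurable $F_t$,}
\label{pen}
\end{align}
where $M^{s,f}$ is the Az\'ema--Yor process \cite{AY}
\[
M^{s,f}_t=X_tf(L_t)+\int_0^\infty f(L_t+u)\,\d u .
\]
For the constant clock $\tau_\lambda=\lambda$, this was proved by Roynette, Vallois and Yor \cite{RVY} for Brownian motion. Salminen and Vallois \cite{SV} proved it for non-increasing, compactly supported $f$ when the L\'evy measure of the inverse local time is subexponential. Profeta, Yano and Yano \cite{PYY} showed that no such tail assumption is needed for the exponential, hitting time and inverse local time clocks, and that the limit may depend on the clock.

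These results give sufficient conditions, one clock at a time. In this paper we consider a class containing all of these clocks and determine exactly when the convergence takes place.

\subsection{Notations}

We keep the setting of Theorems 1.1--1.4 of \cite{PYY}. The speed measure of $X$ is $\d m$, where $m:[0,\infty)\to[0,\infty)$ is strictly increasing and right-continuous with $m(0)=0$. The boundary $\infty$ is \emph{natural} if $\int y\,\d m(y)=\infty$ and \emph{entrance} otherwise. We set
\[
\pi_0=1/m(\infty),\qquad h_0(x)=x-\pi_0\int_0^xm(y)\,\d y .
\]
Let $(\cF_t)$ be the usual filtration of $X$ and $T_a$ the hitting time of $a$. Let $L^y$ be the local time at $y$ with respect to $\d m$ and $\eta^y$ its right-continuous inverse, with $L=L^0$ and $\eta=\eta^0$. We write $\vn$ for the excursion measure away from $0$, under which $T_0$ is the lifetime. Expectations are written $\bP_x[\,\cdot\,]$.

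A \emph{string} is a non-zero measure $\mu$ on $(0,\infty)$ such that $\mu(y):=\mu((0,y])$ is finite for all $y$. For a string $\mu$ and $z\ge0$ we put
\begin{gather*}
A_t=\int L^y_t\,\mu(\d y),\qquad \sigma_z=\inf\{t:A_t>z\},\\
\bnu(z)=\vn(A_{T_0}>z),\qquad U(z)=\inf\{y>0:y\mu(y)>z\}.
\end{gather*}
An \emph{additive clock} is a family $\tau_\lambda=\sigma_\xi$, where the string $\mu=\mu_\lambda$ and the threshold $\xi=\xi_\lambda\in[0,\infty)$ may be random and are jointly independent of $X$. There are two basic examples.
\begin{itemize}
\item Any finite time $\tau$ independent of $X$ is obtained with $\mu=\d m$ and $\xi=\tau$. Then $\bnu$ is the tail of the L\'evy measure of $\eta$.
\item The time $\eta^a_u$ is obtained with $\mu=\delta_a$ and $\xi=u$. The case $u=0$ is $T_a$.
\end{itemize}
To an additive clock we attach
\[
R=R_\lambda=U(\xi),\qquad r=r(\lambda)=\bP[1\wedge\bnu(\xi)],\qquad
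w=w(\lambda)=\sup_{y\ge1}\frac{\bP(R\le y)}{y}.
\]
Roughly, $R$ is the height that $X$ reaches by time $\tau$, and $r$ is the rate of the excursions in which the clock rings on its own. The parameter $\lambda$ tends to infinity along the reals or along a sequence. Bounds in $\lambda$ are only required for large $\lambda$.

Let $\cL^1_+$ be the set of integrable Borel functions $f:[0,\infty)\to[0,\infty)$. Let $\cD$ consist of those dominated by a non-increasing element of $\cL^1_+$, and $\cD_0$ of those that are continuous, non-increasing and non-zero. If $\infty$ is natural, $M^{s,f}$ is a $\bP_x$-martingale for every $f\in\cL^1_+$ \cite[Theorem 1.2]{PYY}.

\subsection{Main results}

\noindent 1$^\circ$) \textbf{Additive clocks (see Section \ref{sec:add}).}

\begin{Thm}\label{T1}
Assume that $\infty$ is natural. For an additive clock the following are equivalent:
\begin{enumerate}
\item[\rm(a)] \eqref{pen} holds for $x=0$ and all $f\in\cD_0$;
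\item[\rm(b)] \eqref{pen} holds for all $x\ge0$ and all $f\in\cD$ with $M_0^{s,f}>0$;
\item[\rm(c)] $w=O(r)$, and $\bP(R\le y)=o(r)$ for every $y>0$.
\end{enumerate}
In this case, for all $x\ge0$, $t>0$ and $f\in\cD$, both
\[
r^{-1}\bP_x[f(L_\tau)\,|\,\cF_t]\quad\text{and}\quad r^{-1}\bP_x[f(L_\tau);t<\tau\,|\,\cF_t]
\]
converge to $M^{s,f}_t$ in $\cL^1(\bP_x)$.
\end{Thm}

\noindent 2$^\circ$) \textbf{Independent clocks (see Section \ref{sec:ind}).}

If $\tau$ is independent of $X$, then $w=\sup_{y\ge1}y^{-1}\bP(\tau\le ym(y))$. For these clocks we find all the limits, with an arbitrary normalization and no assumption on the boundary.

\begin{Thm}\label{T2}
Let $\tau=\tau_\lambda$ be independent of $X$ and let $\rho=\rho(\lambda)>0$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\rho\,\bP_0[F_tf(L_\tau)]$ has a finite limit for all $f\in\cD_0$, $t>0$ and bounded $\cF_t$-measurable $F_t$;
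\item[\rm(b)] $\rho w$ is bounded, $\rho r$ has a finite limit, and $\kappa_\lambda:=\rho\,\bP(\tau\in\cdot)$ converges vaguely to a Radon measure $\kappa$ on $[0,\infty)$.
\end{enumerate}
In this case $c:=\lim\rho r-\int(1\wedge\bnu)\,\d\kappa$ is non-negative, and it vanishes if $\infty$ is entrance. Let $x\ge0$ and $f\in\cD$, with $f$ continuous at $0$ if $\kappa(\{0\})>0$. Then, in $\cL^1(\bP_x)$,
\begin{align}
\rho\,\bP_x[f(L_\tau)\,|\,\cF_t]\longrightarrow
M^{c,\kappa,f}_t:=c\,M^{s,f}_t+\bP_x\Big[\int_{[0,\infty)}f(L_v)\,\kappa(\d v)\,\Big|\,\cF_t\Big].
\label{genlim}
\end{align}
If $\kappa(\{t\})=0$, then also $\rho\,\bP_x[f(L_\tau);t<\tau\,|\,\cF_t]\to M^{c,\kappa,f}_t-\int_{[0,t]}f(L_v)\kappa(\d v)$ in $\cL^1(\bP_x)$.
\end{Thm}

\noindent 3$^\circ$) \textbf{Arbitrary integrable weights (see Section \ref{sec:L1}).}

\begin{Thm}\label{T3}
Assume the conditions of Theorem \ref{T1} and put $\rho=1/r$, or assume those of Theorem \ref{T2} with $\kappa(\{0\})=0$. Fix $x\ge0$. The $\cL^1(\bP_x)$ convergences stated there extend to all $f\in\cL^1_+$ if and only if, for some constant $K$ and all large $\lambda$,
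\begin{align}
\rho\,\bP_x(L_\tau\in\d u)\le K\,\d u\quad\text{on }(0,\infty).
\label{dens}
\end{align}
\end{Thm}

The next two corollaries contain Theorems 1.1--1.3 of \cite{PYY}.

\begin{Cor}\label{C1}
Let $\tau_\lambda$ be independent of $X$, with a bounded non-increasing density $k_\lambda$ such that $k_\lambda(v)/k_\lambda(0+)\to1$ for every $v>0$. Put $\rho=1/\bP[\bnu(\tau)]$. Then for every $m$, $x\ge0$, $t>0$ and $f\in\cL^1_+$, in $\cL^1(\bP_x)$,
\begin{align*}
\rho\,\bP_x[f(L_\tau);t<\tau\,|\,\cF_t]&\longrightarrow N^{h_0,f}_t:=h_0(X_t)f(L_t)+\int_0^\infty f(L_t+u)\,\d u,\\
\rho\,\bP_x[f(L_\tau)\,|\,\cF_t]&\longrightarrow M^{h_0,f}_t:=N^{h_0,f}_t+\pi_0\int_0^tf(L_v)\,\d v .
\end{align*}
\end{Cor}

For the exponential clock $\ve_q$, the factor $\rho$ is the resolvent density $H(q)$ at $(0,0)$, and this is \cite[Theorem 1.1]{PYY}.

\begin{Cor}\label{C2}
Assume that $\infty$ is natural, and let $\tau_\lambda=\eta^a_u$ with $a=a(\lambda)>0$ and $u=u(\lambda)\ge0$. Then \eqref{pen} holds for all $x\ge0$ and all $f\in\cL^1_+$ with $M^{s,f}_0>0$ if and only if $a\to\infty$ and $u=O(a)$. In this case the convergences of Theorem \ref{T1} hold for all $f\in\cL^1_+$, with $r^{-1}=a\e^{u/a}$ for large $\lambda$.
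\end{Cor}

Theorems 1.2 and 1.3 of \cite{PYY} are the cases $u=0$ and $u>0$ fixed.

\medskip
\noindent 4$^\circ$) \textbf{The constant clock (see Section \ref{sec:const}).}

\begin{Thm}\label{T4}
For $\tau_\lambda=\lambda$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] \eqref{pen} holds for $x=0$ and all $f\in\cD_0$;
\item[\rm(b)] \eqref{pen} holds for all $x\ge0$ and all bounded $f\in\cL^1_+$ with $M^{s,f}_0>0$;
\item[\rm(c)] $m$ has positive increase, that is, $\liminf_{y\to\infty}m(Ky)/m(y)>1$ for some $K>1$.
\end{enumerate}
\end{Thm}

Condition (c) does not require regular variation. It holds, for instance, if $m(y)=y^{2+\sin\log\log y}$ for large $y$. It fails for every positive recurrent diffusion, and also for the null recurrent diffusion with $m(y)=\log(1+y)$.

\subsection{Comparison with earlier work}

The random clock method of \cite{PYY} was carried over to L\'evy processes by Takeda and Yano \cite{TY}, and to weights involving several local times in \cite{IY,I1,I2}. Yano \cite{Y} gave a general framework for multiplicative weights. These papers work with specific clocks. We know of no earlier necessary and sufficient condition on the clock.

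For the constant clock, the closest results are those of Salminen and Vallois \cite{SV} and Profeta \cite{P2}. The latter treats functionals of last passage times of null recurrent diffusions under tail hypotheses on the L\'evy measure of $\eta$. It includes time-integrated weights, which correspond to a uniformly distributed clock. Najnudel and Nikeghbali \cite{NN} treat speed densities asymptotic to a power, and the recent constant clock result of Iba \cite[Appendix B]{I2} for L\'evy processes assumes regular variation. We show that subexponentiality is also necessary for the compactly supported weights of \cite{SV} (Remark \ref{R2}), and that it is not sufficient for all of $\cD_0$ (Remark \ref{R3}).

Our main tool is Theorem \ref{key}. It is a uniform, non-asymptotic form of the relation $\bP_x(L_t\le u)\sim(x+u)\bnu(t)$ of \cite{SV}, and it needs no tail hypothesis. Its proof isolates one large jump of a subordinator. This is a classical device; see \cite{Mi,CK} for related tail estimates. The bounds on $I(z)$ in Lemma \ref{first} are a version of the classical two-sided estimate for the characteristic function of a string \cite{KW}.

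We do not classify the regimes in which the normalization depends on $f$, such as \cite[Theorem 1.4]{PYY} and \cite{P1}. For the constant clock with unbounded weights, we only obtain the criterion \eqref{dens}.

\subsection{Organization}

Section \ref{sec:law} proves the uniform estimate. Additive clocks are treated in Section \ref{sec:add} and independent clocks in Section \ref{sec:ind}. Section \ref{sec:L1} extends the class of weights and proves the two corollaries. Section \ref{sec:const} deals with the constant clock.

\section{The law of $L_{\sigma_z}$}\label{sec:law}

In this section the string $\mu$ and the threshold $z$ are deterministic, and $U=U(z)$. Throughout the paper, $C$ denotes an absolute constant which may change from line to line.

\subsection{Preliminary estimates}

We use the standard formulae
\[
\bP_x[L^y_{T_b}]=b-x\vee y\quad(x,y\le b),\qquad \vn(T_b<T_0)=1/b,\qquad \vn[L^y_{T_0}]=1\quad(y>0).
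\]
For $x\le b$ and $B_b=A_{T_b\wedge T_0}$, they give, together with Kac's moment formula,
\begin{align}
\bP_x[A_{T_b}]\le b\mu(b),\quad \bP_x[A_{T_b}^2]\le2b^2\mu(b)^2,\quad
\vn[B_b]\le\mu(b),\quad\vn[B_b^2]\le2b\mu(b)^2.
\label{kac}
\end{align}
From the definition of $U$,
\begin{align}
\mu(b)\le z/U\quad(b<U),\qquad U\mu(U)\ge z,\qquad U(z/2)\ge U/2 .
\label{U}
\end{align}

Put $Y=A_{T_0}$ and $Z_u=A_{\eta_u}$. Under $\bP_x$ we have $Z_u=Y+S_u$, where $S$ is a driftless subordinator independent of $Y$ whose L\'evy measure $\nu$ has tail $\bnu$. Moreover,
\[
L_{\sigma_z}=\inf\{u\ge0:Z_u>z\}.
\]
The process $S$ is the inverse local time at $0$ of the generalized diffusion with speed measure $\mu$. By Krein's theory \cite{Kn,KW}, $\nu$ therefore has a completely monotone density $\dnu$. We only need that $\dnu$ is positive and non-increasing. Set
\[
I(z)=\int_0^z\bnu(v)\,\d v=\vn[A_{T_0}\wedge z].
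\]
Monotonicity of $\bnu$ and $\dnu$, and subadditivity of $v\mapsto v\wedge z$, give for $z>0$
\begin{align}
\bnu(z)\le I(z)/z,\qquad\dnu(z)\le2I(z)/z^2,\qquad \bP[S_u\wedge z]\le uI(z).
\label{mono}
\end{align}

\begin{Lem}\label{first}
{\rm(i)} If $z\ge0$ and $b>U$, then $\bP_0(L_{\sigma_z}\le8b)\ge\bP(S_{8b}>z)\ge1/2$.

\noindent{\rm(ii)} If $z>0$, then
\[
\frac{z}{16U}\le I(z)\le\frac{2z}{U},\qquad\bnu(z)\le\frac2U,\qquad\dnu(z/2)\le\frac{16}{zU}.
\]
The bound on $\bnu$ also holds for $z=0$.
\end{Lem}

\begin{proof}
(i) Under $\bP_0$, the variable $L^y_{\eta_u}$ has mean $u$ and variance $2uy$, by the Ray--Knight theorem. Hence $\int_{(0,b]}L^y_{\eta_{8b}}\,\mu(\d y)$ has mean $8b\mu(b)$ and, by Minkowski's inequality, standard deviation at most $4b\mu(b)$. Since $b\mu(b)>z$, Chebyshev's inequality gives $\bP(S_{8b}\le z)\le16/49$.

(ii) For $b<U$ we have $I(z)\le z\,\vn(T_b<T_0)+\vn[B_b]\le z/b+z/U$. For $b>U$, part (i) and \eqref{mono} give $1/2\le8bI(z)/z$. Let $b\to U$ in both inequalities. The other bounds follow from \eqref{mono}, and the case $z=0$ by letting $z\downarrow0$.
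\end{proof}

\begin{Lem}\label{second}
Let $z\ge0$ with $U>0$, and let $x,u\ge0$. Then
\begin{gather}
x\bnu(z)-Cx^2/U^2\le\bP_x(Y>z)\le x\bnu(z),\label{Ytail}\\
\bP_x(Z_u>z)\le2(x+u)/U,\label{Z1}\\
\bP_x(Z_u>z)\le(x+u)\bnu(z)+C(x+u)^2/U^2.\label{Z2}
\end{gather}
\end{Lem}

\begin{proof}
The case $z=0$ follows by letting $z\downarrow0$, so we assume $z>0$.

For \eqref{Ytail} we may assume $x>0$. Let $B'$ be independent of $Y$, with the law of $B_x$ under $\vn(\,\cdot\,|\,T_x<T_0)$. The strong Markov property of $\vn$ at $T_x$ gives
\begin{align}
\bP_x(B'+Y\in\cdot)=x\,\vn(A_{T_0}\in\cdot\,;T_x<T_0)\le x\nu\quad\text{on }(0,\infty).
\label{conv}
\end{align}
This proves the upper bound. The lower bound is trivial if $x\ge U$, because $\bnu(z)\le2/U$. So let $x<U$. By \eqref{conv},
\[
x\bnu(z)\le x\,\vn(B_x>z/2)+\bP_x(Y>z)+\bP_x(z-B'<Y\le z,\ B'\le z/2).
\]
The first term is at most $8x^2/U^2$, by \eqref{kac} and \eqref{U}. Also $\bP[B']\le\beta:=xz/U$, so that $\bP(B'\le2\beta)\ge1/2$. For $0\le a\le z/2$, we therefore get from \eqref{conv}
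\[
\bP_x(z-a<Y\le z)\le2\,\bP_x(z-a<B'+Y\le z+2\beta)\le2x(a+2\beta)\,\dnu(z/2).
\]
Integrating in $a$ against the law of $B'$ bounds the last term by $6x\beta\,\dnu(z/2)\le96x^2/U^2$. This proves \eqref{Ytail}.

The upper bound in \eqref{Ytail} holds at every level. With \eqref{mono} it gives
\begin{align}
\bP_x[Z_u\wedge z]\le(x+u)I(z)\le2(x+u)z/U,
\label{trunc}
\end{align}
and \eqref{Z1} follows.

To prove \eqref{Z2}, we cover $\{Z_u>z\}$ by three events. Put $\varphi(a)=\bnu((z/2)\vee(z-a))$.
\begin{itemize}
\item The event $\{Y>z/2,\ Z_u>z\}$ has probability at most $x\,\bP[\varphi(S_u)]\le x\,\bP_x[\varphi(Z_u)]$, by \eqref{Ytail}.
\item The event that $Z_u>z$ and $S$ has a jump larger than $z/2$ in $[0,u]$ has probability at most $u\,\bP_x[\varphi(Z_u)]$, by Mecke's formula for the Poisson process of jumps.
\item In the remaining case $Z$ is at most $3z/4$ when it first exceeds $z/4$, and it must then gain more than $z/4$. By the strong Markov property and \eqref{trunc}, this has probability at most $\bP_x(Z_u\ge z/4)^2\le64(x+u)^2/U^2$.
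\end{itemize}
Finally $\varphi(a)\le\bnu(z)+\dnu(z/2)(a\wedge z)$, so \eqref{trunc} gives $\bP_x[\varphi(Z_u)]\le\bnu(z)+32(x+u)/U^2$.
\end{proof}

\subsection{The uniform estimate}

\begin{Thm}\label{key}
Let $z\ge0$ with $U=U(z)>0$. Let $f$ be a Borel function with $0\le f\le1_{[0,u]}$, let $x\le b$, and let $T\le T_b$ be a stopping time. Then
\[
\bP_x\Big[\big|\,\bP_x[f(L_{\sigma_z})\,|\,\cF_T]-\bnu(z)M^{s,f}_T\big|\Big]\le C\,\frac{(b+u)^2}{U^2}.
\]
\end{Thm}

\begin{proof}
We first treat $T=0$. Consider the following measures on $[0,u]$:
\begin{align*}
\Pi(\d v)&=\bP_x(L_{\sigma_z}\in\d v),\qquad \Pi_0(\d v)=\bnu(z)\big(x\delta_0(\d v)+\d v\big),\\
\Pi_-(\d v)&=\bP_x(Y>z)\,\delta_0(\d v)+\bnu(z)\,\bP_x(Z_u\le z)\,\d v .
\end{align*}
If $Z_{v-}\le z$ and $S$ jumps by more than $z$ at time $v$, then $L_{\sigma_z}=v$. So the compensation formula gives $\Pi_-\le\Pi$. By \eqref{Ytail} and \eqref{Z1}, $\Pi_-\le\Pi_0$ and the mass of $\Pi_0-\Pi_-$ is at most $C(x+u)^2/U^2$. The mass of $\Pi$ is at most $\inf_{u'>u}\bP_x(Z_{u'}>z)$. By \eqref{Z2}, the mass of $\Pi-\Pi_-$ is thus also at most $C(x+u)^2/U^2$. Hence
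\begin{align}
\Big|\bP_x[f(L_{\sigma_z})]-\bnu(z)\Big(xf(0)+\int_0^\infty f(v)\,\d v\Big)\Big|\le C(x+u)^2/U^2.
\label{tv}
\end{align}

For general $T$, note that $M^{s,f}_T\le b+u$. The claim is trivial if $b+u\ge U$, so assume $b+u<U$. If $z=0$, then $A_T=0$, and the strong Markov property and \eqref{tv} give the claim. Let $z>0$.

On $\{A_T\le z/2\}$ we have $\sigma_z=T+\sigma_{z-A_T}\circ\theta_T$. We apply \eqref{tv} with starting point $X_T$, threshold $z-A_T$ and weight $f(L_T+\cdot)$. Since $U(z/2)\ge U/2$, the expression inside the expectation is at most
\[
C(b+u)^2/U^2+(b+u)\,\dnu(z/2)\,A_T
\]
on this event. By \eqref{kac} and \eqref{U}, $\bP_x[A_T]\le bz/U$, so the second term has mean at most $16(b+u)^2/U^2$. The event $\{A_T>z/2\}$ has probability at most $8b^2/U^2$ by \eqref{kac}, and on it the expression is at most $2$.
\end{proof}

\section{Local time penalization with an additive clock}\label{sec:add}

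The estimates of Section \ref{sec:law} will be applied conditionally on $(\mu,\xi)$. We write $\|\cdot\|_1$ for the norm of $\cL^1(\bP_x)$.

\subsection{Bounds on the law of $L_\tau$}

For $y\ge1$ we have
\begin{align}
\bP[R^{-2};R>y]\le\int_y^\infty2v^{-3}\,\bP(R\le v)\,\d v\le\frac{2w}{y},
\qquad\bP[\bnu(\xi);R>y]\le2r .
\label{mom}
\end{align}
The second bound holds because $\bnu(\xi)\le2/R$.

\begin{Lem}\label{bounds}
{\rm(i)} For $x\ge0$ and $v\ge1$, $\bP_x(L_\tau\le v)\le C(x+v)(r+w)$.

\noindent{\rm(ii)} $r+w\le C\sup_{v\ge1}v^{-1}\bP_0(L_\tau\le v)$.

\noindent{\rm(iii)} Let $\rho=\rho(\lambda)>0$. If $\rho\,\bP_0[f(L_\tau)]$ is bounded for each $f\in\cD_0$, then $\rho(r+w)$ is bounded.
\end{Lem}

\begin{proof}
(i) With $y=x+v$, \eqref{tv} gives
\[
\bP_x(L_\tau\le v)\le\bP(R\le y)+y\,\bP[\bnu(\xi);R>y]+Cy^2\,\bP[R^{-2};R>y],
\]
and we use \eqref{mom}.

(ii) We have $\bP_0(L_\tau\le1)\ge\bP[1-\e^{-\bnu(\xi)}]\ge r/2$. Lemma \ref{first}(i) gives $\bP(R\le y)\le2\,\bP_0(L_\tau\le16y)$.

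(iii) Suppose not. By (ii) there are $\lambda_k\to\infty$ and $v_k\ge1$ with $\rho(\lambda_k)\bP_0(L_{\tau_{\lambda_k}}\le v_k)\ge4^kv_k$. The function
\[
f(v)=\sum_{k\ge1}2^{-k}v_k^{-1}(2-v/v_k)_+
\]
belongs to $\cD_0$ and satisfies $\rho(\lambda_k)\bP_0[f(L_{\tau_{\lambda_k}})]\ge2^k$. This is a contradiction.
\end{proof}

\subsection{$\cL^1$ convergence}

\begin{Lem}\label{far}
Suppose that $\rho(r+w)$ is bounded. Let $f\in\cD$ and $x\le b$, and let $T\le T_b$ be a stopping time. Put $c_\lambda(y)=\rho\,\bP[\bnu(\xi);R>y]$. Then
\begin{align}
\lim_{y\to\infty}\limsup_{\lambda\to\infty}
\big\|\rho\,\bP_x[f(L_\tau);R>y\,|\,\cF_T]-c_\lambda(y)M^{s,f}_T\big\|_1=0 .
\label{farlim}
\end{align}
If moreover $\rho\,\bP(R\le y)\to0$ for every $y$, then
\begin{align}
\big\|\rho\,\bP_x[f(L_\tau)\,|\,\cF_T]-\rho r\,M^{s,f}_T\big\|_1\longrightarrow0 .
\label{farlim2}
\end{align}
\end{Lem}

\begin{proof}
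Let $g\in\cL^1_+$ be a non-increasing, left-continuous majorant of $f$. For $u\ge1$ write $f=f_1+f_2$ with $f_1=f1_{[0,u]}$. By Theorem \ref{key} and \eqref{mom}, the contribution of $f_1$ to the norm in \eqref{farlim} is at most $Cg(0)(b+u)^2\rho w/y$.

Put $\varepsilon(u)=(b+u)g(u)+\int_u^\infty g$, which tends to $0$ as $u\to\infty$. We have $M^{s,f_2}_T\le\varepsilon(u)$, and Lemma \ref{bounds}(i) gives
\[
\bP_x[f_2(L_\tau)]\le\int_{[u,\infty)}\bP_x(L_\tau\le v)\,(-\d g(v))\le C(r+w)\,\varepsilon(u).
\]
Since $c_\lambda(y)\le2\rho r$, the contribution of $f_2$ is at most $C\rho(r+w)\varepsilon(u)$. Letting $\lambda$, then $y$, then $u$ tend to infinity proves \eqref{farlim}.

For $y\ge2$ we have $|c_\lambda(y)-\rho r|\le\rho\,\bP(R\le y)$. Since $f$ and $M^{s,f}_T$ are bounded, \eqref{farlim2} follows.
\end{proof}

\begin{Lem}\label{deloc}
Put $M^\lambda_T=\rho\,\bP_x[f(L_\tau)\,|\,\cF_T]$ with $f\in\cD$, and let $M$ be a non-negative right-continuous martingale. If $M^\lambda_{t\wedge T_b}\to M_{t\wedge T_b}$ in $\cL^1(\bP_x)$ for every $b>x$, then $M^\lambda_t\to M_t$ in $\cL^1(\bP_x)$.
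\end{Lem}

\begin{proof}
By optional stopping,
\[
\bP_x[M^\lambda_t;T_b\le t]=\bP_x[M^\lambda_{t\wedge T_b};T_b\le t]\longrightarrow\bP_x[M_t;T_b\le t].
\]
Hence $\limsup\|M^\lambda_t-M_t\|_1\le2\,\bP_x[M_t;T_b\le t]$, which tends to $0$ as $b\to\infty$.
\end{proof}

Note that $M^{s,f}$ has continuous paths when $f$ is bounded, since $L$ is locally constant where $X>0$.

\subsection{Proof of Theorem \ref{T1}}

For necessity, we first show that \eqref{pen} forces a normalization which does not depend on $f$.

\begin{Lem}\label{ratio}
Let $f,g\in\cD_0$. If \eqref{pen} holds at $x=0$ for each of $f$, $g$ and $f+g$, then
\[
\bP_0[f(L_\tau)]\big/\bP_0[g(L_\tau)]\longrightarrow\textstyle\int f\big/\int g .
\]
\end{Lem}

\begin{proof}
We may assume that $f$ and $g$ are not proportional. Let $\theta$ be a limit point of $\bP_0[f(L_\tau)]/\bP_0[(f+g)(L_\tau)]$, and put $\theta_0=\int f/\int(f+g)$. Computing the limit \eqref{pen} for $f+g$ in two ways gives
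\[
(\theta-\theta_0)\Big(\frac{M^{s,f}_t}{\int f}-\frac{M^{s,g}_t}{\int g}\Big)=0\quad\text{$\bP_0$-a.s.}
\]
for each $t$, and so for all $t$ simultaneously by continuity. If $\theta\ne\theta_0$, taking $t=\eta_u$ gives $\int_u^\infty f/\int f=\int_u^\infty g/\int g$ for all $u$. Then $f$ and $g$ are proportional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(c)$\Rightarrow$(b). Take $\rho=1/r$. By \eqref{farlim2} and Lemma \ref{deloc}, $M^\lambda_t\to M^{s,f}_t$ in $\cL^1(\bP_x)$. This gives (b). For the version with $\{t<\tau\}$, let $b>x$ and write
\[
\rho\,\bP_x[f(L_\tau);\tau\le t]\le\|f\|_\infty\,\rho\,\bP_x(\tau<T_b)+\bP_x[M^\lambda_t;T_b\le t].
\]
For $y>b\vee1$, \eqref{kac}, \eqref{U} and \eqref{mom} give
\[
\bP_x(\tau<T_b)\le\bP_x(A_{T_b}>\xi)\le\bP(R\le y)+4b^2w/y .
\]
So the first term tends to $0$. The second tends to $\bP_x[M^{s,f}_t;T_b\le t]$, which is small for large $b$.

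(b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Take $\rho=1/\bP_0[\e^{-L_\tau}]$. By Lemma \ref{ratio}, $\rho\,\bP_0[f(L_\tau)]\to\int f$ for every $f\in\cD_0$. By Lemma \ref{bounds}(iii), $\rho(r+w)$ is bounded.

Fix $y>0$. Choose $f\in\cD_0$ equal to $1$ on $[0,8y]$ and to $0$ on $[9y,\infty)$. By recurrence we can choose $t$ with $\bP_0(L_t\le9y)\le1/4$. Let $F_t=1_{\{L_t>9y\}}$. Then $F_tM^{s,f}_t=0$, so (a) gives $\rho\,\bP_0[F_tf(L_\tau)]\to0$. On the other hand, Lemma \ref{first}(i) and the independence of $R$ and $X$ give
\[
\bP_0[F_tf(L_\tau)]\ge\bP_0(R<y,\ L_\tau\le8y)-\bP(R<y)\,\bP_0(L_t\le9y)\ge\tfrac14\bP(R<y).
\]
Hence $\rho\,\bP(R<y)\to0$ for every $y$. Now \eqref{farlim2}, with $x=0$, $T=0$ and the weight $\e^{-u}$, shows that $\rho r\to1$. This proves (c).
\end{proof}

\begin{Rem}\label{R0}
The proof of (a)$\Rightarrow$(c) does not use that $\infty$ is natural.
\end{Rem}

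\section{Local time penalization with an independent clock}\label{sec:ind}

Here $\mu=\d m$ and $\xi=\tau$. Since $y\mapsto ym(y)$ is strictly increasing and right-continuous, $\{R\le y\}=\{\tau\le ym(y)\}$. The function $1\wedge\bnu$ is continuous and positive on $[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (b). Vague convergence gives $c\ge0$. Let $y\ge2$ be such that $K=ym(y)$ is not an atom of $\kappa$; this excludes only countably many $y$. Then
\begin{align}
c_\lambda(y)=\rho r-\int_{[0,K]}(1\wedge\bnu)\,\d\kappa_\lambda\longrightarrow c+\int_{(K,\infty)}(1\wedge\bnu)\,\d\kappa,
\label{coef}
\end{align}
and the right-hand side decreases to $c$ as $y\to\infty$.

Suppose that $\infty$ is entrance. Then $\vn[T_0^2]=2\iint(y\wedge y')\,\d m(y)\,\d m(y')$ is finite. By \eqref{U}, $U(v)\le v/m(1)$ when $U(v)>1$. So on $\{R>1\}$, $\bnu(\tau)$ is at most a constant times $R^{-2}$. By \eqref{mom}, $\limsup_\lambda c_\lambda(y)=O(1/y)$, and hence $c=0$.

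For each $v>0$ we have $X_v\ne0$ a.s., so $f(L_\cdot)$ is a.s.\ continuous at $v$. By Fubini's theorem and the assumption on $f$ at $0$, almost every path of $f(L_\cdot)$ is continuous $\kappa$-a.e. Therefore
\begin{align}
\int_{[0,K]}f(L_v)\,\kappa_\lambda(\d v)\longrightarrow\int_{[0,K]}f(L_v)\,\kappa(\d v)
\label{near}
\end{align}
a.s.\ and boundedly, hence in $\cL^1(\bP_x)$.

The expectation of the left-hand side of \eqref{near} is at most $\rho\,\bP_x[f(L_\tau)]$, which is bounded by Lemma \ref{bounds}(i). So $\int f(L_v)\kappa(\d v)$ is integrable. Since either $\infty$ is natural or $c=0$, the process $M^{c,\kappa,f}$ is a martingale.

Let $T=t\wedge T_b$. The conditional expectation of the left-hand side of \eqref{near} given $\cF_T$ is $\rho\,\bP_x[f(L_\tau);R\le y\,|\,\cF_T]$. Combining \eqref{near}, \eqref{coef} and \eqref{farlim} and letting $y\to\infty$, we obtain $M^\lambda_T\to M^{c,\kappa,f}_T$ in $\cL^1(\bP_x)$. Lemma \ref{deloc} then gives \eqref{genlim}, and in particular (a). The last assertion of the theorem follows by subtracting \eqref{near} with $t$ in place of $K$.

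Conversely, assume (a). By Lemma \ref{bounds}(iii), $\rho(r+w)$ is bounded. Since $\kappa_\lambda([0,ym(y)])\le\rho wy$ for $y\ge1$, every sequence $\lambda_k\to\infty$ has a subsequence along which (b) holds. Let $(c,\kappa)$ and $(c',\kappa')$ arise from two such subsequences. By (a) and the first part of the proof, $M^{c,\kappa,f}_t=M^{c',\kappa',f}_t$ $\bP_0$-a.s.\ for all $t>0$ and $f\in\cD_0$.

If $f$ vanishes on $[2,\infty)$, then $M^{c,\kappa,f}_t=\int f(L_v)\kappa(\d v)$ on $\{L_t>2\}$. Letting $t\to\infty$ and then $f\downarrow1_{[0,1]}$, we get
\[
\kappa([0,\eta_1])=\kappa'([0,\eta_1])\quad\text{$\bP_0$-a.s.}
\]
The subordinator $\eta$ has no drift and has a positive L\'evy density, so the law of $\eta_1$ has support $[0,\infty)$. The two distribution functions thus agree on a dense set, and $\kappa=\kappa'$. Comparing expectations gives $c=c'$. Hence (b) holds along the whole family.
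\end{proof}

\begin{Rem}\label{R1}
Suppose that $\pi_0>0$, so that $\int_0^\infty\bnu=\vn[T_0]=m(\infty)<\infty$. Let $\tau_\lambda=\lambda\gamma$, where $\gamma$ is an independent gamma variable with shape parameter $\alpha$.

If $\alpha\le1$, condition (b) holds with $\rho=\Gamma(\alpha)\lambda^\alpha$, $\kappa(\d v)=v^{\alpha-1}\d v$ and $c=0$. Thus each such $\alpha$ has its own limit.

If $\alpha>1$, the density of $\gamma$ is bounded and vanishes at $0$, so $r=o(1/\lambda)$ by dominated convergence. However $w\ge\bP(\gamma\le m(1))/\lambda$ for $\lambda\ge1$. So any $\rho$ satisfying (b) gives the limit $0$. The exponential clock is therefore the borderline case of this family.
\end{Rem}

\section{Arbitrary integrable weights}\label{sec:L1}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume \eqref{dens} and let $f\in\cL^1_+$. The functions $f_n=f1_{\{0\}}+(f\wedge n)1_{(0,n]}$ belong to $\cD$ and increase to $f$, and
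\[
\rho\,\bP_x[(f-f_n)(L_\tau)]\le K\int(f-f_n)
\]
for all large $\lambda$, uniformly in $n$. The limits associated with $f_n$ increase to the corresponding expressions for $f$. They have bounded expectations, so they converge in $\cL^1(\bP_x)$. The convergences therefore extend to $f$.

For the converse, recall that a driftless subordinator a.s.\ crosses a given positive level by a jump \cite[Theorem III.4]{Be}. Its passage time above the level $0$ is either zero or exponential. By the compensation formula, $\rho\,\bP_x(L_\tau\in\cdot)$ therefore has a density $p_\lambda$ on $(0,\infty)$.

If \eqref{dens} fails, there are $\lambda_k\to\infty$ and sets $E_k\subset(0,\infty)$ of finite positive Lebesgue measure $|E_k|$ such that $p_{\lambda_k}\ge4^k$ on $E_k$. Let $f=\sum_k2^{-k}|E_k|^{-1}1_{E_k}$, redefined as $0$ on the null set where the sum is infinite. Then $f\in\cL^1_+$ and $\rho(\lambda_k)\bP_x[f(L_{\tau_{\lambda_k}})]\ge2^k$, so the convergence fails for $f$.
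\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The distribution function $G$ of $\tau$ is concave and vanishes at $0$, so it is subadditive. For $0\le u<v$ we get
\[
\bP_x(u<L_\tau<v)\le\bP_x[G(Z_v)-G(Z_u)]\le\bP[G(S_{v-u})]\le(v-u)\int G\,\d\nu=\frac{v-u}{\rho}.
\]
This is \eqref{dens}. In the same way $\bP_0(L_\tau<v)\le v/\rho$, so $\rho w$ is bounded by Lemma \ref{bounds}(ii).

The functions $\tilde k_\lambda=k_\lambda/k_\lambda(0+)$ are at most $1$ and tend to $1$. Hence $\int\bnu\,\tilde k_\lambda\to\int\bnu=m(\infty)$, and
\[
\kappa_\lambda(\d v)=\frac{\tilde k_\lambda(v)\,\d v}{\int\bnu\,\tilde k_\lambda}\longrightarrow\pi_0\,\d v,\qquad
\rho r=1-\int(\bnu-1)_+\,\d\kappa_\lambda\longrightarrow1-\pi_0\int_0^\infty(\bnu(v)-1)_+\,\d v .
\]
So Theorems \ref{T2} and \ref{T3} apply, with $c=1$ if $\pi_0=0$ and $c=0$ if $\pi_0>0$.

In the first case the limit is $M^{s,f}=M^{h_0,f}$. In the second, $\bP_x[T_0]=\int(x\wedge y)\,\d m(y)=h_0(x)/\pi_0$ and $\vn[T_0]=1/\pi_0$. Therefore
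\[
\pi_0\,\bP_x\Big[\int_0^\infty f(L_v)\,\d v\Big]=h_0(x)f(0)+\int_0^\infty f(u)\,\d u,
\]
and the Markov property identifies the limit with $M^{h_0,f}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For $\mu=\delta_a$ we have $\bnu(z)=a^{-1}\e^{-z/a}$ and $R=a\vee u$. Since $R$ is deterministic and $r\le1$, the second condition in Theorem \ref{T1}(c) means that $R\to\infty$. In that case, for large $\lambda$, we have $w=1/R$ and
\[
r/w=(1\vee u/a)\,\e^{-u/a}.
\]
So (c) is equivalent to $a\to\infty$ and $u=O(a)$. The subordinator $S$ jumps at rate $1/a$, so $\bP_x(L_\tau\in\d v)\le\d v/a$ on $(0,\infty)$. Under (c) this gives \eqref{dens}, and Theorem \ref{T3} applies.
\end{proof}

\section{Local time penalization with the constant clock}\label{sec:const}

Again $\mu=\d m$. For $\tau_\lambda=\lambda$ we have $R=U(\lambda)\to\infty$. For large $\lambda$, $r=\bnu(\lambda)$ and $w=1/U(\lambda)$. So condition (c) of Theorem \ref{T1} reads $\liminf_{t\to\infty}U(t)\bnu(t)>0$. By Lemma \ref{first}(ii), this is equivalent to the existence of $C_0\ge1$ such that
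\begin{align}
I(t)\le C_0\,t\,\bnu(t)\quad\text{for all }t\ge1 .
\label{PI}
\end{align}

\subsection{Positive increase}

\begin{Lem}\label{posinc}
Condition \eqref{PI} holds if and only if $m$ has positive increase.
\end{Lem}

\begin{proof}
Suppose that $m$ has positive increase. By iteration there is $K>1$ with $m(Ky)\ge64m(y)$ for large $y$. For large $t$, put $y=U(t)$, $t'=64Kt$ and $y'=U(t')$. We claim that $t'/y'\ge64t/y$. This is clear if $y'\le Ky$. Otherwise \eqref{U} gives
\[
t'/y'\ge m(Ky)\ge64m(y)\ge64t/y .
\]
By Lemma \ref{first}(ii), $I(t')\ge4t/y\ge2I(t)$. Hence $I(t)\le I(t')-I(t)\le64Kt\,\bnu(t)$ for large $t$, and \eqref{PI} follows.

Conversely, integrating \eqref{PI} gives $I(t')\ge(t'/t)^{1/C_0}I(t)$ for $t'\ge t\ge1$. For large $y$ take $t=ym(y)$ and $t'=Kym(Ky)$. Then $t'\ge Kt$, $U(t)=y$ and $U(t')=Ky$. Lemma \ref{first}(ii) gives $2m(Ky)\ge K^{1/C_0}m(y)/16$, and we take $K$ large.
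\end{proof}

\subsection{Bounded integrable weights}

\begin{Lem}\label{bddlem}
Assume \eqref{PI} and let $x\ge0$. There is a constant $K_x$ such that, for every bounded $f\in\cL^1_+$ with $f(0)=0$,
\[
\limsup_{t\to\infty}\frac{\bP_x[f(L_t)]}{\bnu(t)}\le K_x\int_0^\infty f(u)\,\d u .
\]
\end{Lem}

\begin{proof}
The constants $C_1,C_2$ below depend only on $C_0$. For $y\ge1$, \eqref{mono} and \eqref{PI} give
\begin{align}
\bnu(y/2)\le2C_0\bnu(y),\qquad\dnu(y/2)\le8C_0\bnu(y)/y,\qquad\bnu(y)\ge I(1)/(C_0y).
\label{reg}
\end{align}
Let $J_u$ be the largest jump of $S$ in $[0,u]$, and put $\delta=1/(4C_0)$. For $y\ge1$ we have
\[
\int_0^y(\e^{\delta v/y}-1)\,\nu(\d v)\le2\delta I(y)/y\le\bnu(y)/2 .
\]
The exponential formula therefore gives
\begin{align}
\bP[\e^{\delta S_u/y};J_u\le y]\le\e^{-u\bnu(y)/2}.
\label{chern}
\end{align}

By Mecke's formula applied to the largest jump, the measure $\bP(S_u\in\d v;J_u>1)$ has density
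\[
q_u(v)=u\,\bP[\dnu(v-S_u);\ v-S_u>1\vee J_u].
\]
We split the expectation according to $v-S_u\in(y/2,y]$, with $y=2,4,8,\dots$. By \eqref{reg} and \eqref{chern}, the term indexed by $y$ is at most
\[
u\,\dnu(y/2)\,\bP(J_u\le y,\ S_u\ge v-y)
\le\frac{8C_0}{y}\,u\bnu(y)\e^{-u\bnu(y)/2}\,\e^{\delta-\delta v/y}
\le\frac{8\e C_0}{y}\,\e^{-\delta v/y}.
\]
Summing over $y$ gives $q_u(v)\le C_1/v$ for all $u,v>0$.

Let $t\ge1$. Since $X_t\neq0$ a.s., the compensation formula gives
\[
g(t):=\bP_0[f(L_t)]=\int_0^\infty f(u)\,\bP[\bnu(t-S_u);S_u<t]\,\d u .
\]
We split the inner expectation into three parts.
\begin{itemize}
\item The event $\{S_u\le t/2\}$ contributes at most $\bnu(t/2)\int f$.
\item The event $\{S_u>t/2,\ J_u>1\}$ contributes at most $2C_1t^{-1}I(t)\int f$, by the bound on $q_u$.
\item By the compensation formula again, the event $\{S_u>t/2,\ J_u\le1\}$ contributes at most $\|f\|_\infty\,\bP(\exists u:S_u>t/2,\ J_u\le1)$. By \eqref{chern}, $\e^{\delta S_u}1_{\{J_u\le1\}}$ is a supermartingale, so this is at most $\|f\|_\infty\e^{-\delta t/2}$.
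\end{itemize}
With \eqref{PI} and \eqref{reg} we conclude that $\limsup g(t)/\bnu(t)\le C_2\int f$. This is the case $x=0$.

Let $x>0$ and $\varepsilon>0$. Choose $t_0$ such that $\bnu(t_0)\le1$ and $g\le(C_2\int f+\varepsilon)\bnu$ on $[t_0,\infty)$. Since $f(0)=0$, the strong Markov property at $T_0$ gives, for $t\ge2t_0$,
\[
\bP_x[f(L_t)]\le\Big(C_2\int f+\varepsilon\Big)\big(\bnu(t/2)+\bP_x(T_0>t/2)\big)+\|f\|_\infty\,\bP_x(t-t_0<T_0\le t).
\]
By \eqref{Ytail} and \eqref{reg}, the first term is at most $2C_0(1+x)(C_2\int f+\varepsilon)\bnu(t)$. By \eqref{Ytail} again,
\[
\bP_x(t-t_0<T_0\le t)\le xt_0\,\dnu(t/2)+Cx^2/U(t)^2=o(\bnu(t)).
\]
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The implication (b)$\Rightarrow$(a) is trivial. The implication (a)$\Rightarrow$(c) follows from Theorem \ref{T1}, Remark \ref{R0} and Lemma \ref{posinc}.

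Assume (c). Then $m(\infty)=\infty$, so $\infty$ is natural, and Theorem \ref{T1} applies by Lemma \ref{posinc}. Let $f\in\cL^1_+$ be bounded. Write $f=f_1+f_2$ with $f_1=f1_{[0,u]}\in\cD$. Theorem \ref{T1} for $f_1$, Lemma \ref{bddlem} for $f_2$, and the identity $\bP_x[M^{s,f_2}_t]=\int_u^\infty f$ give
\[
\limsup_{\lambda\to\infty}\big\|\bnu(\lambda)^{-1}\bP_x[f(L_\lambda)\,|\,\cF_t]-M^{s,f}_t\big\|_1\le(K_x+1)\int_u^\infty f .
\]
Letting $u\to\infty$ proves (b).
\end{proof}

\begin{Rem}\label{R2}
Suppose only that \eqref{pen} holds for the constant clock at $x=0$ for all compactly supported $f\in\cD_0$. We apply Lemma \ref{ratio} to continuous upper and lower approximations of $1_{[0,1]}$ and $1_{[0,2]}$. This gives $\bP_0(\eta_2>t)\sim2\,\bP_0(\eta_1>t)$, so $\eta_1$ is subexponential. By \cite{EGV}, the normalized restriction of $\nu$ to $(1,\infty)$ is subexponential too. The hypothesis of \cite{SV} is thus necessary for the class of weights considered there.
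\end{Rem}

\begin{Rem}\label{R3}
Let $m(y)=\log(1+y)$. The generator is $(1+y)\,\d^2/\d y^2$, and its decreasing $q$-eigenfunction is $\sqrt{1+y}\,K_1(2\sqrt{q(1+y)})$, where $K_j$ denotes the modified Bessel function of the second kind. Hence, as $q\downarrow0$,
\[
\int_0^\infty\e^{-qt}\bnu(t)\,\d t=\frac{K_0(2\sqrt q)}{\sqrt q\,K_1(2\sqrt q)}=\log\frac1q+\text{const}+o(1).
\]
De Haan's Tauberian and monotone density theorems \cite[Sections 3.6 and 3.9]{BGT} give $\bnu(t)\sim1/t$. So $X$ is null recurrent and $\nu$ is subexponential. Nevertheless, by Theorem \ref{T4}, \eqref{pen} fails with the constant clock for some $f\in\cD_0$. The compact support assumption in \cite{SV} therefore cannot be replaced by integrability, even for null recurrent diffusions.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AY} J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math.\ 721, 90--115, 1979.
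\bibitem{Be} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.
\bibitem{CK} S.~Cho and P.~Kim. Estimates on the tail probabilities of subordinators and applications to general time fractional equations. arXiv:1905.00341.
\bibitem{EGV} P.~Embrechts, C.~M.~Goldie and N.~Veraverbeke. Subexponentiality and infinite divisibility. \emph{Z. Wahrsch. Verw. Gebiete} 49:335--347, 1979.
\bibitem{I1} K.~Iba. Multi-point local time penalizations with various clocks for one-dimensional L\'evy processes. arXiv:2507.00457.
\bibitem{I2} K.~Iba. Fredholm and Sturm--Liouville type characterizations of the limit measure for the Kac killing penalization for L\'evy processes. arXiv:2608.26642.
\bibitem{IY} K.~Iba and K.~Yano. Two-point local time penalizations with various clocks for L\'evy processes. arXiv:2404.06759.
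\bibitem{Kn} F.~B.~Knight. Characterization of the L\'evy measures of inverse local times of gap diffusion. \emph{Seminar on Stochastic Processes 1981}, Birkh\"auser, 53--78, 1981.
\bibitem{KW} S.~Kotani and S.~Watanabe. Krein's spectral theory of strings and generalized diffusion processes. \emph{Functional Analysis in Markov Processes}, Lecture Notes in Math.\ 923, 235--259, 1982.
\bibitem{Mi} A.~Mimica. Heat kernel estimates for subordinate Brownian motions. arXiv:1503.01600.
\bibitem{NN} J.~Najnudel and A.~Nikeghbali. A remarkable $\sigma$-finite measure associated with last passage times and penalisation problems. arXiv:0912.1693.
\bibitem{P1} C.~Profeta. Penalization of a positively recurrent diffusion by an exponential function of its local time. \emph{Publ. Res. Inst. Math. Sci.} 46:681--718, 2010.
\bibitem{P2} C.~Profeta. Penalizing null recurrent diffusions. \emph{Electron. J. Probab.} 17, no.~69, 1--23, 2012.
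\bibitem{PYY} C.~Profeta, K.~Yano and Y.~Yano. Local time penalizations with various clocks for one-dimensional diffusions. \emph{J. Math. Soc. Japan} 71, 2019. arXiv:1608.07006.
\bibitem{RVY} B.~Roynette, P.~Vallois and M.~Yor. Limiting laws associated with Brownian motion perturbed by its maximum, minimum and local time, II. \emph{Studia Sci. Math. Hungar.} 43:295--360, 2006.
\bibitem{SV} P.~Salminen and P.~Vallois. On subexponentiality of the L\'evy measure of the diffusion inverse local time; with applications to penalizations. \emph{Electron. J. Probab.} 14:1963--1991, 2009.
\bibitem{TY} S.~Takeda and K.~Yano. Local time penalizations with various clocks for L\'evy processes. arXiv:2203.08428.
\bibitem{Y} K.~Yano. On universality in penalisation problems with multiplicative weights. arXiv:2106.15330.
\end{thebibliography}

\end{document}
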